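\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Critical statistics and eigenvector entropy]{Critical statistics and eigenvector entropy from the spectral form factor on $U(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester, Kieburg, Li and Zhang used the cyclic P\'olya structure of Brownian motion on $U(N)$ to evaluate its spectral form factor at every wavenumber. We show that this evaluation, carried out from a random initial matrix, gives a recursion which closes under direct sums. We use it to analyse the unitary version of the ultrametric ensemble at its critical point. For every value of the coupling, the form factor has a scaling limit which combines complete level repulsion with a level compressibility $\chi$ strictly between $0$ and $1$. We also prove a sum rule which expresses the mean Shannon entropy of the eigenvectors through the form factor. It holds at finite $N$ for every unitary matrix with independent uniform random phases, and establishes for this whole class the conjecture $\chi+D_1=1$ of Bogomolny and Giraud, where $D_1$ is the information dimension. In particular, for the critical ultrametric ensemble $D_1$ exists and lies strictly between $0$ and $1$.
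\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}
At an Anderson transition the eigenvalues of a disordered system obey neither Poisson nor Wigner--Dyson statistics, and the eigenvectors are neither localised nor evenly spread; see the review \cite{EM08}. Each effect is summarised by one number. For the eigenvalues it is the level compressibility $\chi$. For the eigenvectors it is the information dimension $D_1$, normalised here so that extended states have $D_1=1$. Bogomolny and Giraud \cite{BG11} conjectured that
\begin{equation}\label{BG}
\chi+D_1=1 .
\end{equation}
Their evidence was perturbative and numerical, and came from the critical power-law banded, ultrametric and Ruijsenaars--Schneider ensembles. We know of no proof of (\ref{BG}) for any critical ensemble. Nor do we know of a proof that $0<\chi<1$ at the critical point of the first two, which are the standard random matrix models of the transition. We take up both questions for unitary (Floquet) matrices.

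Our starting point is the work of Forrester, Kieburg, Li and Zhang \cite{FKLZ22} on Brownian motion on $U(N)$ started at the identity. Because this is a cyclic P\'olya ensemble \cite{KLZF20}, its spherical transform is a product. They use this structure to write the spectral form factor in terms of squares of one-point quantities. When the same is done from a random initial matrix, the squares form a probability distribution, and under direct sums these distributions convolve. The form factor can therefore be followed exactly through any construction which alternates direct sums with Brownian evolution.

The ultrametric ensemble is such a construction. Let $B_\sigma$ be Brownian motion on $U(N)$ at time $\sigma$, started at the identity. Its increments are $e^{i\sqrt{\delta\sigma}\,G}$, with $G$ a GUE matrix whose entries have unit variance, so the time variable of \cite{FKLZ22} is $t=N\sigma$. Fix a coupling $b>0$, let $U_0$ be uniform on the unit circle, and define $U_n\in U(2^n)$ by
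\begin{equation}\label{model}
U_n=(U_{n-1}\oplus U_{n-1}')\,B_{\sigma_n},\qquad \sigma_n=b\,4^{-n}.
\end{equation}
Here $U'_{n-1}$ is a copy of $U_{n-1}$, and the three matrices on the right are independent. This is the unitary version of the Hermitian ensemble of Fyodorov, Ossipov and Rodriguez \cite{FOR09}, in the recursive form used by von Soosten and Warzel \cite{vSW18}, with the couplings decaying at the critical rate.

\subsection{The statistical quantities of interest}
Ensemble averages are written $\langle\cdot\rangle$. A random $U\in U(N)$ is said to have \emph{random phases} if $DU$ has the law of $U$ for every diagonal unitary $D$. This holds for any matrix whose rows are multiplied by independent uniform phases. Examples are (\ref{model}), the Chalker--Coddington network \cite{CC88}, the unitary Anderson model with uniform phases \cite{HJS09}, and the Ruijsenaars--Schneider ensemble \cite{BGS11}.

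Let $z_1,\dots,z_N$ be the eigenvalues of such a matrix, and $v_1,\dots,v_N$ the normalised eigenvectors. The form factor and the mean eigenvector entropy are
\begin{equation}\label{defs}
K(k)=\frac1N\big\langle|\Tr U^k|^2\big\rangle,\qquad
\mathcal S=-\frac1N\Big\langle\sum_{j,\alpha=1}^N|v_j(\alpha)|^2\log|v_j(\alpha)|^2\Big\rangle .
\end{equation}
The number variance $\Sigma^2(L)$ is the variance of the number of eigenvalues in an arc of length $2\pi L/N$. The law of $U$ is invariant under $U\mapsto e^{i\phi}U$, so expanding the indicator function of the arc gives
\begin{equation}\label{nv}
\Sigma^2(L)=2N\sum_{k\ge1}K(k)\,\frac{\sin^2(\pi kL/N)}{(\pi k)^2},\qquad 0<L\le N .
\end{equation}
For a sequence of ensembles, $D_1$ is the limit of $\mathcal S/\log N$, and $\chi$ is the limit of $\Sigma^2(L)/L$ as $L\to\infty$ with $L/N\to0$, when these limits exist.

\subsection{Heuristics of critical statistics}
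Independent uniform eigenvalues have $K(k)=1$. Haar measure gives the ramp and plateau $K(k)=\min(k/N,1)$ \cite{DE01}. At a critical point one expects the ramp to level off at height $\chi$ throughout $1\ll k\ll N$, which by (\ref{nv}) means $\Sigma^2(L)\approx\chi L$. The reason for expecting this of (\ref{model}) is that the matrix elements introduced at level $n$ have size $\sqrt b\,2^{-n}$, the same order as the level spacing. Every level thus mixes a fixed fraction of the states. Resonance counting turns this picture into an expansion for small $b$, and the nonlinear sigma model gives one for large $b$ \cite{EM08,FOR09}. A first link between $\chi$ and the eigenvectors, through the correlation dimension, was proposed in \cite{CKL96}. It fails at strong disorder \cite{EM08}, and (\ref{BG}) was put forward in its place.

The rigorous results on the Hermitian ultrametric ensemble avoid the critical point. Poisson statistics hold when the couplings decay faster than critically \cite{vSW18}, and Wigner--Dyson statistics when they decay sufficiently more slowly \cite{vSW18,vSW19a}. The one-dimensional critical models of \cite{KS09,KVV12} have intermediate local statistics, but with sublinear number variance. The Rosenzweig--Porter model has a phase with fractal eigenvectors \cite{vSW19b}, whose local statistics are however of Wigner--Dyson type; see \cite{CEH26,DCHTV26} for recent work.

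\subsection{Plan of the paper and main results}
Section \ref{S2} derives the recursion for the form factor, and Section \ref{S3} applies it to (\ref{model}). In the following statement $N=2^n$, and a subscript $n$ refers to $U_n$.

\begin{theorem}\label{T1}
Let $b>0$.

(i) There is a continuous function $K_*:(0,\infty)\to[0,1]$ such that $K_n(k)\to K_*(\kappa)$ whenever $n\to\infty$ and $k/N\to\kappa>0$. It satisfies
\begin{equation}\label{rep}
\int_0^\infty(1-K_*(\kappa))\,d\kappa=\frac12 .
\end{equation}

(ii) There is a continuous function $\chi:(0,\infty)\to(0,1)$ with $\chi(2\kappa)=\chi(\kappa)$ such that
\[
K_n(k)-\chi(k)\to0\qquad\text{whenever }k\to\infty,\ k/N\to0 .
\]
This function tends uniformly to $1$ as $b\to0$, and uniformly to $0$ as $b\to\infty$.

(iii) The information dimension exists, and
\[
D_1=1-\bar\chi\in(0,1),\qquad \bar\chi:=\frac1{\log2}\int_1^2\chi(\kappa)\,\frac{d\kappa}{\kappa}.
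\]
\end{theorem}

The identity (\ref{rep}) says that the limiting pair correlation function vanishes at the origin, as it does for Haar measure. The factor $2$ in (ii) reflects the discrete scale invariance of (\ref{model}). Part (iii) rests on a sum rule, proved in Section \ref{S4}, which needs no hierarchical structure.

\begin{theorem}\label{T2}
Let $U\in U(N)$ have random phases. Then its spectrum is almost surely simple, and
\begin{equation}\label{sum}
\mathcal S=\frac1N\Big\langle\sum_{j\ne l}\log|z_j-z_l|\Big\rangle=\lim_{r\to1^-}\sum_{k\ge1}\frac{r^k}{k}\,(1-K(k)).
\end{equation}
Moreover
\begin{equation}\label{sum2}
0\le\mathcal S-\sum_{k\ge1}\frac{e^{-k/N}}{k}\,(1-K(k))\le\frac12 .
\end{equation}
\end{theorem}

\begin{coro}\label{C1}
There is an absolute constant $C$ such that every $U\in U(N)$ with random phases satisfies $\Sigma^2(L)\le CL$ and
\begin{equation}\label{sum3}
\Big|\,\mathcal S+\int_1^N\frac{\Sigma^2(L)}{L}\,\frac{dL}{L}-\log N\,\Big|\le C .
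\end{equation}
Consequently, for any sequence of such ensembles for which $\chi$ exists, $D_1$ exists too and $\chi+D_1=1$.
\end{coro}

If $\chi$ is read as the logarithmic average of $\Sigma^2(L)/L$, then (\ref{sum3}) gives (\ref{BG}) with error ${\rm O}(1/\log N)$ and with no hypothesis beyond random phases. Our results do not cover Hermitian models, for which (\ref{BG}) remains a conjecture; see Remark \ref{R4}.

\section{The spectral form factor after Brownian evolution}\label{S2}

\subsection{The spherical transform}
Let $\rho_j=(N+1)/2-j$, and let $s_\lambda$ be the irreducible character of $U(N)$ with highest weight $\lambda$. For a fixed $A\in U(N)$,
\begin{equation}\label{sph}
\langle s_\lambda(AB_\sigma)\rangle=s_\lambda(A)\prod_{j=1}^Ne^{-\sigma((\lambda_j+\rho_j)^2-\rho_j^2)/2}.
\end{equation}
This is the character expansion of the heat kernel. In the language of \cite[\S3.2 and \S4.2]{FKLZ22}, it is the product form of the spherical transform combined with the convolution formula. Write $e^{ia_j}$ for the eigenvalues of $A$ and $e^{i\theta_j}$ for those of $AB_\sigma$, and set
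\[
V(\theta)=\det[e^{i\rho_l\theta_j}]_{j,l=1}^N\propto\prod_{j<l}\sin\frac{\theta_j-\theta_l}2 .
\]

\begin{proposition}\label{P1}
Suppose $V(a)\ne0$, and let $\mathcal M\subset\mathbb Z^N$ be finite and invariant under permutations. Then
\[
\Big\langle\sum_{m\in\mathcal M}e^{im\cdot\theta}\Big\rangle=\sum_{m\in\mathcal M}e^{-\sigma|m|^2/2+im\cdot a}\,\frac{V(a+i\sigma m)}{V(a)} .
\]
\end{proposition}

\begin{proof}
By the Weyl character formula, $Vs_\lambda$ is an eigenfunction of the flat Laplacian $\nabla^2$ with eigenvalue $-|\lambda+\rho|^2$. So (\ref{sph}) says that for every symmetric Laurent polynomial $f$,
\[
\langle f\rangle=e^{\sigma|\rho|^2/2}\,V(a)^{-1}\big(e^{\sigma\nabla^2/2}Vf\big)(a).
\]
Expanding $V$ into exponentials shows that
\[
e^{\sigma\nabla^2/2}\big(e^{im\cdot\theta}V(\theta)\big)=e^{-\sigma(|\rho|^2+|m|^2)/2}\,e^{im\cdot\theta}\,V(\theta+i\sigma m),
\]
and the result follows.
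\end{proof}

\subsection{Evaluation of the form factor}
For $y>0$ put $q=e^{-y}$ and $c=4\sinh^2y$, and introduce the Blaschke product
\begin{equation}\label{R}
R(z)=\prod_{j=1}^N\frac{q-ze^{ia_j}}{1-qze^{ia_j}}=\sum_{l\ge0}r_lz^l .
\end{equation}
On the unit circle $|R|=1$ and $zR'/R=N+2\,{\rm Re}\sum_{k\ge1}q^kz^k\Tr A^k$. Parseval's identity therefore gives
\begin{equation}\label{mom}
\sum_l|r_l|^2=1,\qquad\sum_ll|r_l|^2=N,\qquad\sum_ll^2|r_l|^2=N^2+2\sum_{k\ge1}q^{2k}|\Tr A^k|^2 .
\end{equation}

\begin{proposition}\label{P2}
For $k\ge1$ and $y=\sigma k/2>0$,
\begin{equation}\label{ff}
N-\big\langle|\Tr(AB_\sigma)^k|^2\big\rangle=\sum_{l>k}(l-k)|r_l|^2-\frac{|r_k|^2}{c}.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous in $A$, so we may assume $V(a)\neq0$. Put
\[
\beta_j=\prod_{p\ne j}\frac{\sin((a_j-a_p)/2+iy)}{\sin((a_j-a_p)/2)},\qquad\gamma_l=\sum_j\beta_je^{l(ia_j-y)} .
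\]
The partial fraction expansion of $R$ is a constant minus $2\sinh y\sum_j\beta_j/(1-qze^{ia_j})$. Hence $|r_l|^2=c|\gamma_l|^2$ for $l\ge1$.

We have $|\Tr(AB_\sigma)^k|^2=N+\sum_{j\ne p}e^{ik(\theta_j-\theta_p)}$, so we apply Proposition \ref{P1} with $m=k(e_j-e_p)$. With $d=a_j-a_p$ and $w=e^{id-2y}$, the corresponding term is
\[
\beta_j\bar\beta_p\,w^k\,\frac{\sin(d/2+2iy)\sin(d/2)}{\sin^2(d/2+iy)}
=\beta_j\bar\beta_p\,w^k\Big(1-\frac{cw}{(1-w)^2}\Big).
\]
This vanishes at $d=0$, so the terms $j=p$ may be included in the sum. Now insert $w/(1-w)^2=\sum_{s\ge1}sw^s$. The sum over $j,p$ factorises, with the result $|\gamma_k|^2-c\sum_{s\ge1}s|\gamma_{k+s}|^2$. This is (\ref{ff}).
\end{proof}

\begin{remark}
The last step is the discrete counterpart of the factorisation in \cite[\S5.2]{FKLZ22}, where $A$ is the identity. For Hermitian matrices with an external source, related double contour integrals go back to Br\'ezin and Hikami \cite{BH97} and to Kunz and Shapiro \cite{KS98}. Transitions on the circle were treated by Pandey and Shukla \cite{PS91}. The feature we need is that (\ref{ff}) is linear in the probability distribution $|r_l|^2$.
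\end{remark}

\subsection{Closure under direct sums}
Call a random $U\in U(M)$ \emph{rotation invariant} if $e^{i\phi}U$ has the law of $U$ for all $\phi$. For such $U$, and for $k\ge1$ and $y\ge0$, define
\[
\Psi_U(k,y)=M-\big\langle|\Tr(UB_{2y/k})^k|^2\big\rangle,\qquad\psi_U=\Psi_U/M,
\]
with the Brownian motion independent of $U$. Thus $K(k)=1-\psi_U(k,0)$.

For $y>0$, form (\ref{R}) with $A=U$. Let $X$ be an integer valued random variable with law $\mu(l)=\langle|r_l|^2\rangle$, and put $h(k)=\langle(X-k)_+\rangle$. Then
\begin{equation}\label{Psi}
\Psi_U(k,y)=h(k)-\frac{\mu(k)}{c},\qquad\langle X\rangle=M,\qquad\mu(0)=e^{-2yM}.
\end{equation}

\begin{proposition}\label{P3}
Let $U\in U(M)$ and $U'$ be independent and rotation invariant, and let primes mark the quantities belonging to $U'$. Then
\begin{equation}\label{shift}
\Psi_{UB_\sigma}(k,y)=\Psi_U(k,y+\sigma k/2),
\end{equation}
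and for $y>0$, with $\omega=e^{-2yM}$,
\begin{multline}\label{oplus}
\Psi_{U\oplus U'}(k,y)=\sum_{j=0}^{k-1}\mu'(j)\Psi_U(k-j,y)\\
+M\Pr(X'\ge k)+\omega\Psi_{U'}(k,y)+(1-\omega)h'(k).
\end{multline}
\end{proposition}

\begin{proof}
Equation (\ref{shift}) is the semigroup property of Brownian motion.

The Blaschke product of $U\oplus U'$ is the product of those of $U$ and $U'$. Rotation invariance gives $\langle r_l\bar r_{l'}\rangle=0$ for $l\ne l'$. So the variable attached to $U\oplus U'$ is $X+X'$, with independent summands. Apply (\ref{Psi}) to it and condition on $X'$. The values $X'=j<k$ give the sum in (\ref{oplus}). The values $X'\ge k$ give
\[
M\Pr(X'\ge k)+h'(k)-\omega\mu'(k)/c ,
\]
which is the second line of (\ref{oplus}), by (\ref{Psi}) for $U'$.
\end{proof}

Call $U$ \emph{repulsive} if it is rotation invariant and $\Psi_U\ge0$ everywhere. A uniform phase is repulsive, with $\Psi=0$. So is a Haar matrix, with $\Psi=(M-k)_+$. By Proposition \ref{P3} the property is preserved by Brownian evolution and by independent direct sums, the case $y=0$ following by continuity. In particular every $U_n$ is repulsive.

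\subsection{Bounds for repulsive matrices}

\begin{proposition}\label{P4}
Let $U\in U(M)$ be repulsive, let $y>0$ and $k\ge1$, and write $\psi=\psi_U$. Then $0\le\psi\le1$, and
\begin{gather}
\mu(k)\le cM,\label{b1}\\
\frac{h(k)}M=e^{-2yk}+\tanh y\sum_{l\ge1}\big(e^{-2y|k-l|}-e^{-2y(k+l)}\big)\psi(l,y)\ge e^{-2yk},\label{b2}\\
\Pr(X\ge k)\ge e^{-4yk}\,\frac{My}{1+My},\label{b3}\\
\psi(k,y)\le\frac1{4y(k-M)}\qquad(k>M).\label{b4}
\end{gather}
Let $\psi^\oplus$ belong to the direct sum of two independent copies of $U$. With $\omega=e^{-2yM}$, and all functions evaluated at $(k,y)$,
\begin{gather}
\psi^\oplus\ge\omega\psi+\tfrac12(1-\omega)e^{-2yk},\label{b5}\\
\omega(1-\psi)\le1-\psi^\oplus\le\omega(1-\psi)+\frac k{2M}(1+cM^2).\label{b6}
\end{gather}
\end{proposition}

\begin{proof}
The bounds $0\le\psi\le1$ hold by definition, and (\ref{Psi}) gives $\mu(k)\le ch(k)\le cM$.

Since $\mu(k)=h(k+1)-2h(k)+h(k-1)$, the first equation of (\ref{Psi}) is a second order difference equation for the bounded function $h$, with $h(0)=M$. Its homogeneous solutions are $e^{\pm2yk}$, and solving it gives (\ref{b2}).

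As $\langle|\Tr U^k|^2\rangle\le M$, (\ref{mom}) shows that
\[
{\rm Var}\,X\le\frac{2M}{e^{2y}-1}\le\frac My .
\]
Now (\ref{b3}) follows from (\ref{b2}) and $h(k)^2\le\langle X^2\rangle\Pr(X\ge k)$. The bound (\ref{b4}) follows from $\Psi_U\le h$ and $(X-k)_+\le(X-M)^2/(4(k-M))$.

For (\ref{b5}), keep only the term $j=0$ and the last two terms of (\ref{oplus}), and use (\ref{b2}). For (\ref{b6}), rewrite (\ref{Psi}) as
\[
M(1-\psi)=\frac{\mu(k)}c+\langle\min(X,k)\rangle ,
\]
and likewise for $X+X'$. Restricting to the events on which exactly one of $X,X'$ vanishes gives the lower bound. For the upper bound use $\min(X+X',k)\le k$ together with
\[
\Pr(X+X'=k)\le2\omega\mu(k)+k(cM)^2 ,
\]
which follows from (\ref{b1}).
\end{proof}

\section{The critical ultrametric ensemble}\label{S3}
Write $\psi_n=\psi_{U_n}$. By (\ref{shift}),
\begin{equation}\label{rec}
\psi_n(k,y)=\psi^\oplus_{n-1}(k,y+\sigma_nk/2).
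\end{equation}
The natural variables at level $n$ are $\kappa=k/2^n$ and $u=2^ny$. Applying (\ref{b4}) to the direct sum in (\ref{rec}) gives, for $n\ge1$,
\begin{equation}\label{tail}
\psi_n(k,y)\le\frac1{2b\kappa(\kappa-1)},\qquad\kappa>1,\ y\ge0 .
\end{equation}

\subsection{Loss of memory of the lowest levels}

\begin{proposition}\label{P5}
Let $\mathcal K\subset(0,\infty)\times[0,\infty)$ be compact and let $\eta>0$. There is a $d\ge1$ with the following property. For any $m\ge0$, start the recursion (\ref{model}) at level $m$ from two repulsive matrices of size $2^m$, and let $\psi_i,\tilde\psi_i$ $(i\ge m)$ be the resulting functions. Then for $n=m+d$,
\[
|\psi_n(k,y)-\tilde\psi_n(k,y)|\le\eta\qquad\text{whenever }(k/2^n,2^ny)\in\mathcal K .
\]
\end{proposition}

\begin{proof}
Put $\delta_i=\psi_i-\tilde\psi_i$, so that $|\delta_i|\le1$. In (\ref{oplus}) only the first sum depends on $U$ other than through its size, and the left side is symmetric in $U$ and $U'$. Replacing the two summands one at a time therefore gives
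\begin{equation}\label{lin}
\delta_i(k,y)=\sum_{j=0}^{k-1}\nu(j)\,\delta_{i-1}(k-j,y'),\qquad y'=y+\sigma_ik/2 .
\end{equation}
Here $\nu$ is the average of the two laws $\mu$ at level $i-1$ and parameter $y'$. The bounds (\ref{b1}) and (\ref{b3}) hold for $\nu$, with $M=2^{i-1}$.

We read (\ref{lin}) as a Markov chain which descends the levels from $(k_n,y_n)=(k,y)$. From $(k_i,y_i)$, set $y_{i-1}=y_i+\sigma_ik_i/2$ and draw $J$ from $\nu$. If $J\ge k_i$ the chain is killed, and otherwise $k_{i-1}=k_i-J$. In the scaled variables,
\begin{equation}\label{chain}
u_{i-1}=\frac{u_i}2+\frac{b\kappa_i}4,\qquad\kappa_{i-1}\le2\kappa_i .
\end{equation}
Choose $L>1$ and $\epsilon>0$ with $\mathcal K\subset[\epsilon,L]\times[0,bL/2]$. Stop the chain when $\kappa_i$ first leaves $[\epsilon,L]$, or at level $m$. By (\ref{lin}), $\delta_n(k,y)$ is the mean of $\delta_i(k_i,y_i)$ at the stopping level, with killed paths counting as zero.

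By (\ref{chain}), every step taken has $b\epsilon/4\le u_{i-1}\le bL/2$. It also has $y_{i-1}k_i=2\kappa_iu_{i-1}\le bL^2$. So by (\ref{b3}) the conditional probability $p_i$ of being killed in that step satisfies
\[
p_i\ge c_Lu_{i-1},
\]
where $c_L>0$ depends only on $b$ and $L$. The same dependence applies to $C_L$ and $C_L'$ below. There are three ways to stop.

First, suppose the chain stops with $\kappa_i>L$. Then $u_i\ge b\kappa_i/8$ by (\ref{chain}), and (\ref{b4}) gives $|\delta_i|\le2/(bL(L-1))$.

Second, a step which leads to $\kappa_{i-1}<\epsilon$ requires $J$ to take one of fewer than $\epsilon2^{i-1}$ values, none of them zero. By (\ref{b1}) its conditional probability is at most
\[
\epsilon\,4^{i}\sinh^2y_{i-1}\le C_L\,\epsilon\,u_{i-1}^2\le C_L'\,\epsilon\,p_i .
\]
The mean of $\sum p_i$, summed over the steps taken, is the probability of being killed. Hence the chain stops in this way with probability at most $C'_L\epsilon$.

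Third, the chain reaches level $m$ with probability at most $(1-c_Lb\epsilon/4)^d$.

Altogether,
\[
|\delta_n(k,y)|\le\frac2{bL(L-1)}+C_L'\epsilon+\Big(1-\frac{c_Lb\epsilon}4\Big)^d .
\]
Now take $L$ large, then $\epsilon$ small, and then $d$ large.
\end{proof}

\subsection{Large $N$ limit for $k$ proportional to $N$ --- proof of Theorem \ref{T1}(i)}

\begin{proposition}\label{P6}
There is a continuous function $\varphi$ on $(0,\infty)\times[0,\infty)$ such that $\psi_n(k,y)\to\varphi(\kappa,u)$ whenever $n\to\infty$, $k/2^n\to\kappa$ and $2^ny\to u$.
\end{proposition}

\begin{proof}
Start the recursion at level $m$ from a Haar matrix, and consider the level $m+d$, of size $M=2^{m+d}$. We claim that for fixed $d$ and $m\to\infty$, the resulting $\tilde\psi(k,y)$ converges whenever $k/M\to\kappa>0$ and $My\to u\ge0$, with a limit depending only on $(\kappa,u)$. For $d=0$ this holds since $\tilde\psi=(1-k/M)_+$.

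Assume the claim for $d$, and let $u>0$. The sum in (\ref{b2}) is a Riemann sum, and $0\le\tilde\psi\le1$. So $h(k)/M$ converges, by dominated convergence. By (\ref{Psi}),
\[
M\mu(k)=cM^2\big(h(k)/M-\tilde\psi(k,y)\big)
\]
converges too, and it is bounded uniformly in $k\ge1$. Also $\mu(0)\to e^{-2u}$. Dominated convergence now applies to the sum in (\ref{oplus}) and to $\Pr(X\ge k)=1-\sum_{j<k}\mu(j)$. Thus $\tilde\psi^\oplus$ converges when $u>0$. In the variables of the next level, the shift in (\ref{rec}) replaces $u\ge0$ by $u+b\kappa/2>0$. This proves the claim for $d+1$.

Apply Proposition \ref{P5} with $m=n-d$, one starting matrix being $U_m$ and the other a Haar matrix. It shows that for every $\eta>0$ the sequence $\psi_n(k,y)$ is eventually within $\eta$ of a convergent sequence. It therefore converges, with a limit $\varphi$ depending only on $(\kappa,u)$. Convergence along all approximating sequences implies that $\varphi$ is continuous, and that the convergence is locally uniform.
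\end{proof}

The first statement of Theorem \ref{T1}(i) follows, with $K_*(\kappa)=1-\varphi(\kappa,0)$.

To obtain (\ref{rep}), let $n\ge1$ and consider the mean density of the differences $\theta_j-\theta_l$, $j\ne l$, of the eigenangles. At $\theta$ it equals $1/2\pi$ times
\begin{equation}\label{pair}
N(N-1)-2N\sum_{k\ge1}\psi_n(k,0)\cos k\theta ,
\end{equation}
and the series converges absolutely by (\ref{tail}). The last factor in (\ref{model}) gives $U_n$ a continuous density with respect to Haar measure. By the Weyl integration formula, (\ref{pair}) then vanishes at $\theta=0$. Thus
\[
\frac1N\sum_{k\ge1}\psi_n(k,0)=\frac{N-1}{2N}.
\]
Dominated convergence, based on (\ref{tail}) and $\psi_n\le1$, gives (\ref{rep}). \hfill$\square$

\subsection{Large $N$ limit for $1\ll k\ll N$ --- proof of Theorem \ref{T1}(ii)}
Fix $n$ and $k$. For $0\le i\le n$ put
\[
\kappa_i=\frac k{2^i},\qquad y_i=\frac k2\sum_{j=i+1}^n\sigma_j,\qquad u_i=2^iy_i,\qquad f_i=\psi_i(k,y_i).
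\]
Then $f_n=1-K_n(k)$, and $f_i=\psi^\oplus_{i-1}(k,y_{i-1})$ by (\ref{rec}). Summing the geometric series shows that
\begin{equation}\label{us}
\frac{b\kappa_i}4\le u_{i-1}\le\frac{b\kappa_i}3,\qquad 1\le i\le n.
\end{equation}
The inequalities (\ref{b5}) and (\ref{b6}) relate $f_i$ to $f_{i-1}$, with $\omega=\omega_i:=e^{-2u_{i-1}}$. They give $|f_i-f_{i-1}|\le1-\omega_i\le2b\kappa_i/3$. Hence for $m\le m'\le n$,
\begin{equation}\label{stab}
|f_{m'}-f_m|\le\frac{2b\kappa_m}3,\qquad\prod_{i=m+1}^n\omega_i\ge e^{-2b\kappa_m/3}.
\end{equation}

Now let $m\to\infty$ and $n-m\to\infty$, with $\kappa_m\to\kappa>0$. Then $u_m\to b\kappa/6$, so by Proposition \ref{P6}
\[
1-f_m\to g(\kappa):=1-\varphi(\kappa,b\kappa/6).
\]
The same holds with $m+j$ and $2^{-j}\kappa$ in place of $m$ and $\kappa$. So (\ref{stab}) gives $|g(2^{-j}\kappa)-g(\kappa)|\le2b\kappa/3$ for all $j\ge0$ and $\kappa>0$. It follows that
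\[
\chi(\kappa):=\lim_{j\to\infty}g(2^{-j}\kappa)
\]
exists locally uniformly. It is continuous and satisfies $\chi(2\kappa)=\chi(\kappa)$ and $|\chi(\kappa)-g(\kappa)|\le2b\kappa/3$.

Suppose $k\to\infty$ and $k/N\to0$. For fixed $j$ take $m=\lfloor\log_2k\rfloor+j$, so that $\kappa_m\in[2^{-j},2^{1-j}]$ and $\chi(\kappa_m)=\chi(k)$. By (\ref{stab}) and the locally uniform convergence in Proposition \ref{P6},
\[
\limsup|K_n(k)-\chi(k)|\le\frac{4b}3\,2^{1-j}.
\]
As $j$ is arbitrary, $K_n(k)-\chi(k)\to0$.

It remains to bound $\chi$. Return to the limit $\kappa_m\to\kappa$, in which we now know that $1-f_n\to\chi(\kappa)$. We claim that
\begin{align}
1-\chi(\kappa)&\ge\tfrac12\,e^{-2b\kappa/3}\,(1-e^{-b\kappa/2})\,e^{-4b\kappa^2/3},\label{c1}\\
\chi(\kappa)&\ge e^{-2b\kappa/3}\Big(1-\frac1{2b\kappa(\kappa-1)}\Big)\qquad(\kappa>1),\label{c2}\\
\chi(\kappa)&\le e^{-b\kappa/4}+\kappa(1+b^2\kappa^2).\label{c3}
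\end{align}

For (\ref{c1}), note that (\ref{b5}) gives both $f_n\ge f_m\prod_{i>m}\omega_i$ and $f_m\ge\frac12(1-\omega_m)e^{-4\kappa_mu_{m-1}}$. Then use (\ref{us}) and (\ref{stab}).

For (\ref{c2}), the lower bound in (\ref{b6}) gives $1-f_n\ge(1-f_m)\prod_{i>m}\omega_i$, and $f_m$ is bounded by (\ref{tail}).

For (\ref{c3}), iterate the upper bound in (\ref{b6}) to obtain
\[
1-f_n\le\omega_{m+1}+\sum_{i=m+1}^n\kappa_i\big(1+4^i\sinh^2y_{i-1}\big).
\]
Here $\omega_{m+1}\le e^{-b\kappa_m/4}$ and $\sum_{i>m}\kappa_i\le\kappa_m$. For large $m$ all the $y_{i-1}$ which occur are at most $1$, and then $4^i\sinh^2y_{i-1}\le9u_{i-1}^2\le b^2\kappa_m^2$.

The function $\chi$ takes all its values on any interval $[\kappa_0,2\kappa_0]$. By (\ref{c1}) we have $\chi<1$, and (\ref{c2}) with $\kappa_0$ large gives $\chi>0$. Taking $\kappa_0=b^{-2/3}$ in (\ref{c2}) shows that $\chi\to1$ uniformly as $b\to0$. Taking $\kappa_0=b^{-3/4}$ in (\ref{c3}) shows that $\chi\to0$ uniformly as $b\to\infty$. \hfill$\square$

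\section{The eigenvector entropy}\label{S4}

\subsection{A sum rule --- proof of Theorem \ref{T2}}
In this section $U\in U(N)$ is any matrix with random phases. Let $\nu_\alpha$ be its spectral measure at the site $\alpha$, so that $\int z^k\,d\nu_\alpha(z)=(U^k)_{\alpha\alpha}$. For $|w|<1$ put
\[
C_\alpha(w)=\big((1-wU)^{-1}\big)_{\alpha\alpha}=\int\frac{d\nu_\alpha(z)}{1-wz}.
\]
The integrand has positive real part, and hence so does $C_\alpha$.

\begin{proposition}\label{P7}
For $0\le r<1$,
\begin{equation}\label{loc}
\sum_{k\ge1}\frac{r^k}k\,K(k)=\frac1N\sum_{\alpha=1}^N\Big\langle\int\log|C_\alpha(r\bar z)|\,d\nu_\alpha(z)\Big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $U_{[\alpha]}$ be the contraction obtained from $U$ by deleting row and column $\alpha$. By Cramer's rule, $C_\alpha(w)=\det(1-wU_{[\alpha]})/\det(1-wU)$. Expanding the logarithm gives
\[
\int\log|C_\alpha(r\bar z)|\,d\nu_\alpha(z)={\rm Re}\sum_{k\ge1}\frac{r^k}k\,\overline{(U^k)_{\alpha\alpha}}\,\big(\Tr U^k-\Tr U_{[\alpha]}^k\big).
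\]
Multiply row $\alpha$ of $U$ by $e^{i\phi}$. This changes neither the law of $U$ nor the matrix $U_{[\alpha]}$. It turns $(U^k)_{\alpha\alpha}$ into a polynomial in $e^{i\phi}$ with no constant term. Averaging over $\phi$ shows that the terms containing $U_{[\alpha]}$ have mean zero. Summing the remaining terms over $\alpha$ gives (\ref{loc}).
\end{proof}

The average over $\phi$ is the unitary form of spectral averaging \cite{SW86,HJS09}. The idea of reading eigenvector amplitudes from ratios of characteristic polynomials goes back at least to Thouless \cite{Th72}.

Define $\mathcal S(r)=\sum_{k\ge1}r^k(1-K(k))/k$. It has the two expressions
\begin{align}
\mathcal S(r)&=-\frac1N\sum_\alpha\Big\langle\int\log\big[(1-r)|C_\alpha(r\bar z)|\big]\,d\nu_\alpha(z)\Big\rangle\label{e1}\\
&=\frac1N\Big\langle\sum_{j\ne l}\log|1-rz_j\bar z_l|\Big\rangle .\label{e2}
\end{align}
The first is (\ref{loc}), and the second is the series expansion of the logarithm.

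If $z$ is an atom of $\nu_\alpha$ of mass $p$, then
\begin{equation}\label{atom}
p\le(1-r)|C_\alpha(r\bar z)|\le1,\qquad\lim_{r\to1^-}(1-r)\,C_\alpha(r\bar z)=p .
\end{equation}
The lower bound comes from taking the real part. By (\ref{e1}) it follows that $\mathcal S(r)\ge0$.

Each term of (\ref{e2}) is at most $\log2$. If a repeated eigenvalue had positive probability, then (\ref{e2}) would tend to $-\infty$ as $r\to1^-$. So the spectrum is almost surely simple, and the atoms of $\nu_\alpha$ have masses $|v_j(\alpha)|^2$. Now (\ref{e1}), (\ref{atom}) and dominated convergence give
\[
\mathcal S(r)\le\mathcal S,\qquad\lim_{r\to1^-}\mathcal S(r)=\mathcal S .
\]

For $|\zeta|=1$, the quantity $|1-r\zeta|^2/r=(1-r)^2/r+|1-\zeta|^2$ decreases to $|1-\zeta|^2$ as $r$ increases to $1$. By (\ref{e2}) and monotone convergence,
\[
\mathcal S(r)+\frac{N-1}2\log\frac1r\quad\text{decreases to}\quad\frac1N\Big\langle\sum_{j\ne l}\log|z_j-z_l|\Big\rangle .
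\]
This proves (\ref{sum}). It also shows that $\mathcal S\le\mathcal S(r)+\frac N2\log\frac1r$, and the choice $r=e^{-1/N}$ gives (\ref{sum2}). \hfill$\square$

\subsection{The number variance --- proof of Corollary \ref{C1}}
Since ${\rm Re}\,C_\alpha>0$, the Schwarz--Pick lemma gives $|C_\alpha'(w)/C_\alpha(w)|\le2/(1-|w|^2)$. Differentiating (\ref{loc}) therefore shows that $\sum_kr^{k-1}K(k)\le2/(1-r^2)$. Taking $r=e^{-1/M}$ we obtain
\begin{equation}\label{dy}
\sum_{k\le M}K(k)\le CM,\qquad M\ge1,
\end{equation}
where $C$ denotes absolute constants. In (\ref{nv}), bound $\sin^2x$ by $\min(x^2,1)$ and sum over dyadic blocks of $k$. With (\ref{dy}) this gives $\Sigma^2(L)\le CL$.

Next, integrating (\ref{nv}) term by term gives
\[
\int_1^N\frac{\Sigma^2(L)}{L^2}\,dL=\sum_{k\ge1}\frac{K(k)}k\,W(k),\qquad W(k)=\frac2\pi\int_{\pi k/N}^{\pi k}\frac{\sin^2x}{x^2}\,dx .
\]
The integral over the whole half line equals $\pi/2$, so
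\[
|W(k)-e^{-k/N}|\le C\Big(\frac1k+\min\Big(\frac kN,\frac Nk\Big)\Big).
\]
By (\ref{dy}), again summed over dyadic blocks, replacing $W(k)$ by $e^{-k/N}$ changes the series by at most $C$. Since $\sum_ke^{-k/N}/k=\log N+{\rm O}(1)$, the bound (\ref{sum3}) follows from (\ref{sum2}).

Finally, suppose that $\chi$ exists. Given $\epsilon>0$, there is a $\Lambda$ such that $|\Sigma^2(L)/L-\chi|\le\epsilon$ for $\Lambda\le L\le N/\Lambda$ and all large $N$. The rest of the range contributes at most $C\log\Lambda$ to the integral in (\ref{sum3}). Hence $\mathcal S/\log N\to1-\chi$. \hfill$\square$

\subsection{The information dimension --- proof of Theorem \ref{T1}(iii)}
Iterating (\ref{model}) writes $U_n$ as a diagonal matrix of independent uniform phases, multiplied on the right by an independent matrix. So $U_n$ has random phases. As $0\le K_n\le1$, (\ref{sum2}) and Theorem \ref{T1}(ii) give
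\[
\mathcal S_n=\sum_{k\le N}\frac{1-K_n(k)}k+{\rm O}(1)=\sum_{k\le N}\frac{1-\chi(k)}k+{\rm o}(\log N).
\]
The function $\chi$ is continuous and periodic in $\log\kappa$, so the last sum is $(1-\bar\chi)\log N+{\rm o}(\log N)$. \hfill$\square$

\begin{remark}\label{R4} $ $\\
1.~For Haar measure, (\ref{sum}) gives $\mathcal S=\sum_{k<N}(1/k-1/N)=\sum_{k=2}^N1/k$. This is the known mean entropy of a uniformly distributed unit vector in $\mathbb C^N$.\\
2.~By (\ref{sum3}), the constant $\bar\chi$ of Theorem \ref{T1} is also the limiting logarithmic average of $\Sigma^2(L)/L$. We have not decided whether the function $\chi$ is constant.\\
3.~Corollary \ref{C1} applies to the Chalker--Coddington network at the quantum Hall transition, and to the unitary Anderson model with uniform phases in any dimension. For these models it ties $D_1$ to $\chi$, but it does not prove that either limit exists.\\
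4.~Theorem \ref{T2} does not carry over as it stands to Hermitian matrices with independent diagonal entries. Averaging over one such entry leaves a weight which depends on the corresponding minor, so the cancellation in Proposition \ref{P7} is no longer exact. We have not estimated the resulting error.
\end{remark}

\end{document}
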